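\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\newcommand{\mC}{\mathbb C}
\newcommand{\mF}{\mathbb F}
\newcommand{\mH}{\mathbb H}
\newcommand{\mR}{\mathbb R}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bKR}{\mathbf{KR}}
\newcommand{\At}{\mathcal A[t]}
\newcommand{\sm}{\wedge}
\newcommand{\iso}{\cong}
\newcommand{\xra}{\xrightarrow}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rk}[equation]{Remark}
\newtheorem{construction}[equation]{Construction}

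\begin{document}

\title[The range of the Real-global Segal--Becker splitting]
{The exact range of the\\ Real-global Segal--Becker splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schwede has shown that the morphism from $\Sigma^\infty_+B_{\mathrm{gl}}U(1)$ to
Real-global K-theory splits on Real-global infinite loop spaces after one suspension
by the sign representation $\sigma$, and hence in the degrees $p+q\sigma$ with
$p\leq 0$ and $q\leq 1$. We extend this splitting to the entire half-plane
$p+q\leq -3$ and to three further infinite families of degrees. The result is sharp:
in every remaining degree the morphism already fails to be surjective on Atiyah's
Real K-theory of some finite complex. We also answer a question of Schwede by showing
that in degree $0$ there is no natural additive section for any surjectively
augmented compact Lie group.
\end{abstract}

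\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper determines all degrees in which Real-equivariant K-theory has a
Segal--Becker splitting. Let $C=\Gal(\mC/\mR)$, let $\sigma$ be its sign
representation, and let
\[ \eta\ :\ \bE=\Sigma^\infty_+\bP\ \longrightarrow\ \bKR \]
be the morphism of $C$-global spectra studied in \cite{schwede:SB}. Here $\bP$ is the
Real-global refinement of $\mC P^\infty$, the target is Real-global K-theory, and
$\eta$ classifies the tautological line bundle. For $V=p+q\sigma$ in $RO(C)$ we ask
whether the morphism of Real-global infinite loop spaces
\[ \Omega^\bullet(\Sigma^V\eta)\ :\ \Omega^\bullet(\Sigma^V\bE)\ \longrightarrow\
   \Omega^\bullet(\Sigma^V\bKR) \]
has a section. The main results of Schwede \cite[Theorems A and B]{schwede:SB} give
sections for $V=\sigma$ and $V=0$. Taking loops then covers the quadrant $p\leq 0$,
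$q\leq 1$. We show that sections exist in a much larger region, in which either $p$
or $q$ may be arbitrarily large, and we identify that region.\medskip

We begin with the earlier work. Segal \cite{segal} proved the splitting for complex
K-theory, and Becker \cite{becker} used transfers to treat real and symplectic
K-theory as well. The version for Atiyah's Real K-theory is due to Nagata, Nishida and
Toda \cite{NNT}. Equivariant complex K-theory was treated by Iriye and Kono \cite{IK}
for finite groups, and by Crabb for compact Lie groups; see
\cite[Section 5]{schwede:SB}. Joshua and Pelaez \cite{JP} prove a motivic analog.
Schwede's theorem unifies the topological splittings and deloops them by $\sigma$.
In the opposite direction, a non-equivariant argument recalled in
\cite[Section 4]{schwede:SB} rules out $p+q\geq 2$. As far as I know, the degrees
with $p+q\leq 1$ outside of the quadrant have not been considered before.

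A related line of work describes K-theory as a localization of
$\Sigma^\infty_+\mC P^\infty$; see \cite{QZ} for the Real form of Snaith's theorem
and \cite{schwede:loc} for the global form. A localization theorem lifts a given
K-theory class after multiplication by enough Bott classes. Our concern is to know
when no multiplication is needed.\medskip

We now state the results. An {\em augmented Lie group} is a continuous homomorphism
$\alpha\colon G\to C$ from a compact Lie group. For a finite $G$-CW-complex $A$ we
write $\bE^V_\alpha(A)$ and $KR^V_\alpha(A)$ for the groups of $G$-equivariant stable
maps from $\Sigma^\infty_+A$ to $\alpha^*(\Sigma^V\bE)$ and to
$\alpha^*(\Sigma^V\bKR)$. The following is proved in Theorems \ref{thm:existence} and
\ref{thm:sharp}.\medskip

{\bf Theorem A.} {\em For $V=p+q\sigma$ the following conditions are equivalent.
\begin{enumerate}[\em (a)]
\item The morphism $\Omega^\bullet(\Sigma^V\eta)$ has a section in the based
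  $C$-global homotopy category.
\item The map $\eta_*\colon\bE^V_\alpha(A)\to KR^V_\alpha(A)$ is surjective for all
  augmented Lie groups $\alpha\colon G\to C$ and all finite $G$-CW-complexes $A$.
\item This map is surjective for $\alpha$ the identity of $C$ and all finite
  $C$-CW-complexes.
\item The degree $V$ occurs in the following table.
\end{enumerate}}
\[
\begin{array}{c|l}
p+q & \text{condition on $q$}\\ \hline
1 & q=1\\
0 & q\in\{0,1\}\\
-1 & q\in\{-1,0,1\}\ \text{ or }\ q\equiv 2 \pmod 4\\
-2 & q\in\{-1,0\}\ \text{ or }\ q\equiv 1,2 \pmod 4\\
\leq -3 & \text{all $q$}
\end{array}
\]
\smallskip

The first row is Schwede's theorem, and our existence proof uses it as input. If both
$V$ and $V+1$ occur in the table, then the section in degree $V$ can be chosen to be a
loop map. So for $p+q\leq -4$ the group $KR^V_\alpha(A)$ is a direct summand of
$\bE^V_\alpha(A)$, naturally in $\alpha$ and $A$. The table also shows that $\sigma$
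is the only nonzero representation by which a section in degree $0$ can be delooped.

Schwede observed that his section in degree $0$ is not additive when the augmentation
is surjective, and that this phenomenon invalidates the proof of
\cite[Theorem $1'$]{IK}. In the introduction of \cite{schwede:SB} he leaves open
whether some other natural section is additive. We settle this in
Theorem \ref{thm:additive}.\medskip

{\bf Theorem B.} {\em Let $\alpha\colon G\to C$ be an augmented Lie group. The
transformation $\eta_*\colon\bE^0_\alpha\to KR^0_\alpha$ on finite $G$-CW-complexes
has a natural additive section if and only if $\alpha$ is trivial.}\medskip

Only naturality in the $G$-space is required here. The theorem does not decide whether
the epimorphism of abelian groups splits for each individual $A$.

The new sections come from the antipodal sphere $S(3\sigma)$. We use two observations
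of Atiyah \cite[\S 3]{atiyah}: the top cell of this sphere splits off in Real K-theory,
and quaternion multiplication makes its suspension spectrum periodic. Together they
move a section out of the quadrant. Most of the work lies in proving sharpness. This
needs four test spaces: a point, the sphere $S(3\sigma)$, the Lagrangian Grassmannian
$Sp(3)/U(3)$, and $Gr_3(\mC^6)$ with the involution by orthogonal complement. The
first three give primary obstructions in Borel cohomology. The last one gives a
secondary obstruction.\medskip

{\bf Conventions.}
We use the unstable and stable $C$-global homotopy categories of
\cite[Appendix A]{schwede:stiefel} and \cite{schwede:SB}, and the adjunction
$(\Sigma^\infty,\Omega^\bullet)$. The {\em dimension} of $p+q\sigma$ is $p+q$, and
$a\colon S^0\to S^\sigma$ is the inclusion. We quote three results from
\cite{schwede:SB}.
\begin{enumerate}[(S1)]
\item The morphism $\Omega^\bullet(\Sigma^\sigma\eta)$ has a based section. This is
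  Theorem A there, stated for the shift by $\sigma$, which is naturally equivalent to
  $\Sigma^\sigma$.
\item $\bKR$ is a $C$-ring spectrum, and $a^3=0$ in $\pi^C_{-3\sigma}(\bKR)$
  (Appendix B there).
\item The $G$-spectrum $\alpha^*\bKR$ represents Real $\alpha$-equivariant K-theory.
  The $G$-spectrum $\alpha^*\bE$ is the unreduced suspension spectrum of the projective
  space of a complete Real $\alpha$-universe, and $\eta$ classifies the tautological
  line bundle $L$ (Section 4 and Appendix B there).
\end{enumerate}
When $\alpha$ is the identity of $C$ we drop it from the notation. In that case the
projective space is $\mC P^\infty$ with complex conjugation, and $KR^V$ is Atiyah's
theory, which has periods $1+\sigma$ and $8$.

\section{Construction of the sections}

In this section we prove that (d) implies (a) in Theorem A. The implications from (a)
to (b) to (c) are immediate, because the groups in (b) are the equivariant homotopy
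sets of maps from $A$ to the two Real-global infinite loop spaces.

\begin{defn}
We call $V\in RO(C)$ a {\em splitting degree} if it satisfies condition (a).
\end{defn}

By adjunction, $V$ is a splitting degree precisely when, for every based $C$-global
space $Z$, every morphism $\Sigma^\infty Z\to\Sigma^V\bKR$ lifts through
$\Sigma^V\eta$.

\begin{prop}\label{prop:move}
Let $B$ be a finite based $C$-CW-complex, let $U\in RO(C)$, and let
$e\colon S^U\to\Sigma^\infty B$ be a morphism of $C$-global spectra such that
$\bKR\sm e$ has a retraction. If $V+U$ is a splitting degree, then so is $V$.
\end{prop}
\begin{proof}
Let $r\colon\bKR\sm B\to\Sigma^U\bKR$ be a retraction, and let
$z\colon\Sigma^\infty Z\to\Sigma^V\bKR$ be given. By hypothesis, the composite
\[ \Sigma^\infty(Z\sm B)\ \xra{z\sm B}\ \Sigma^V\bKR\sm B\ \xra{\Sigma^Vr}\
   \Sigma^{V+U}\bKR \]
has a lift $g\colon\Sigma^\infty(Z\sm B)\to\Sigma^{V+U}\bE$. Then $g\circ(Z\sm e)$ is a
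lift of $(\Sigma^Vr)\circ(z\sm e)=\Sigma^Uz$. Desuspending by $U$ gives a lift of $z$.
\end{proof}

\begin{prop}\label{prop:sphere}
For every $k\in\mZ$ there is a morphism of $C$-global spectra
\[ e_k\ :\ S^{3\sigma-1+4k(\sigma-1)}\ \longrightarrow\ \Sigma^\infty_+S(3\sigma) \]
such that $\bKR\sm e_k$ has a retraction. The underlying map of $e_k$ has degree
$\pm1$ on $H_2(-;\mZ)$.
\end{prop}
\begin{proof}
The cofiber sequence $S(3\sigma)_+\to S^0\to S^{3\sigma}$ yields a distinguished triangle
\[ S^{-1}\ \xra{\pm a^3}\ S^{3\sigma-1}\ \xra{\ e_0\ }\ \Sigma^\infty_+S(3\sigma)\
   \longrightarrow\ S^0\ . \]
By (S2) the first morphism becomes zero after smashing with $\bKR$. So $\bKR\sm e_0$ has
a retraction. The statement about the degree is clear from the triangle.

We identify $3\sigma$ with the imaginary quaternions. Then $(v,w)\mapsto(v,vw)$ is an
isomorphism of $C$-vector bundles
$S(3\sigma)\times\mR^4\iso S(3\sigma)\times 4\sigma$. On Thom spaces it gives
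$S(3\sigma)_+\sm S^4\iso S(3\sigma)_+\sm S^{4\sigma}$. Hence
$\Sigma^{4k(\sigma-1)}\Sigma^\infty_+S(3\sigma)\iso\Sigma^\infty_+S(3\sigma)$ for all
integers $k$. We let $e_k$ be the composite of $\Sigma^{4k(\sigma-1)}e_0$ with this
isomorphism.
\end{proof}

\begin{theorem}\label{thm:existence}
Every degree in the table of Theorem A is a splitting degree.
\end{theorem}
\begin{proof}
We record $p+q\sigma$ by the pair $(n,q)$, where $n=p+q$. Suppose that $(n,q)$ is a
splitting degree. Proposition \ref{prop:move}, applied to the identities of $S^1$ and
$S^\sigma$, shows that $(n-1,q)$ and $(n-1,q-1)$ are splitting degrees; we call this
step looping. Applied to the morphisms $e_k$, it shows that $(n-2,q')$ is a splitting
degree for every $q'\equiv q+1$ modulo $4$.

By (S1), the pair $(1,1)$ is a splitting degree. Looping gives all pairs with
$n\leq q\leq 1$, which include the individually listed entries of the table. The second
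rule gives $(-1,q)$ for all $q\equiv 2$. Looping these gives $(-2,q)$ for
$q\equiv 1,2$ and $(-3,q)$ for $q\equiv 0,1,2$. Applying the second rule to $(-1,2)$
gives $(-3,q)$ for $q\equiv 3$. So all degrees of dimension $-3$ are splitting degrees,
and looping gives those of smaller dimension.
\end{proof}

\section{Three primary obstructions}

The next two sections take place in the homotopy category of genuine $C$-spectra, and
we omit $\Sigma^\infty$ from the notation. We first recall Borel cohomology. We then use
it to exclude the degrees $2\sigma-2$ and $1-\sigma$, and one infinite family of
dimension $-2$.

\begin{defn}
We call $V\in RO(C)$ a {\em lifting degree} if it satisfies condition (c) of Theorem A.
\end{defn}

Suppose that $z\in KR^V(X)$ lifts to a map $S^{-V}\sm X_+\to\mC P^\infty_+$. We project
to $\mC P^\infty$, based at a real point. Since $X$ is finite, the result factors through
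a map
\[ f\ :\ S^{-V}\sm X_+\ \longrightarrow\ \mC P^N \]
for some $N\geq 18$. We call $f$ a {\em reduced lift} of $z$.

\begin{construction}[Borel cohomology]\label{con:borel}
Let $Y$ be a finite $C$-spectrum. We write $H^*(Y)$ for the mod $2$ cohomology of the
underlying spectrum, $\tau^*$ for its involution, and $\Phi Y$ for the geometric fixed
points. Suspension isomorphisms in $H^*$ are left implicit. The Borel cohomology
$b^*(Y)=H^*(Y_{hC})$ is a module over $H^*(BC_+)=\mF_2[t]$ and carries Steenrod
operations. We write $\At$ for the algebra of operators generated by $t$ and the
$\Sq^i$. We need three standard properties.
\begin{enumerate}[(B1)]
\item Multiplication by the Thom class $u\in b^{p+q}(S^{p+q\sigma})$ is an isomorphism
  from $b^*(Y)$ to $b^{*+p+q}(S^{p+q\sigma}\sm Y)$, and $\Sq(u)=(1+t)^qu$.
\item The triangle
  $S^{-\sigma}\sm Y\xra{a}Y\to C_+\sm Y\to S^{1-\sigma}\sm Y$ induces the Gysin sequence
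  \[ b^{*-1}(Y)\xra{\ t\ }b^*(Y)\xra{\res}H^*(Y)\xra{\tr}b^*(Y)\xra{\ t\ }b^{*+1}(Y)\ , \]
  and $\res\circ\tr=1+\tau^*$.
\item Restriction to fixed points extends to a natural $\At$-linear map
  \[ \phi\ :\ b^*(Y)\ \longrightarrow\ H^*(\Phi Y)[t^{\pm1}] \]
  with $\phi(u\gamma)=t^q\phi(\gamma)$ for $u$ as in (B1). By the localization theorem,
  $\phi$ becomes an isomorphism after inverting $t$. In the target,
  $\Sq^i(t^m)=\binom mi t^{m+i}$ for all $m\in\mZ$.
\end{enumerate}
The real $2$-plane bundle underlying $L$ has Borel Stiefel--Whitney classes $w_1=t$ and
$w_2=x$, where $x$ restricts to the first Chern class. So $b^*(\mC P^N)$ is free over
$\mF_2[t]$ on $x,\dots,x^N$, and
\begin{equation}\label{eq:x}
\Sq(x)=x(1+t+x)\ ,\qquad \phi(x)=y^2+ty\ ,
\end{equation}
where $y$ generates $H^1(\mR P^N)$.
\end{construction}

For $\xi\in K(X)$ let $s_j(\xi)$ be the $j$-th Newton class, that is, the $j$-th power
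sum of the Chern roots. Rationally it equals $j!\ch_j(\xi)$. If $V$ has even dimension,
we use complex Bott periodicity to view the underlying class of an element of $KR^V(X)$
as an element of $K(X)$. This involves a choice of sign, which will not matter.

\begin{prop}\label{prop:ch}
Let $X$ be a finite $C$-CW-complex with torsion-free integral cohomology. Let $V$ have
dimension $0$ or $-2$, and let $f$ be a reduced lift of a class in $KR^V(X)$ with
underlying class $\xi$. Then for $j\geq1$,
\[ \res(f^*x^j)\ =\ \begin{cases}
 s_j(\xi) & \text{if $V$ has dimension $0$,}\\
 j\cdot s_{j-1}(\xi) & \text{if $V$ has dimension $-2$.}\end{cases} \]
\end{prop}
\begin{proof}
The underlying map of the unreduced lift pulls $[L]$ back to $\xi$, respectively to the
product of $\xi$ with the Bott class. So it pulls $\ch(L)=\sum c_1(L)^j/j!$ back to
$\ch(\xi)$, respectively to its double suspension. This proves the formulas for
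$c_1(L)^j$ rationally. They then hold integrally, and hence modulo $2$.
\end{proof}

\begin{prop}\label{prop:point}
Let $V=p+q\sigma$ have dimension $-2$, with $q\equiv 3$ modulo $4$ and $q\neq-1$. Then
$V$ is not a lifting degree.
\end{prop}
\begin{proof}
Since $p-q=-2-2q$ is divisible by $8$, the group $KR^V(\ast)\iso KO^{p-q}(\ast)$
contains an element with underlying class $1$. A reduced lift
$f\colon S^{-V}\to\mC P^N$ satisfies $f^*x=u$ by Proposition \ref{prop:ch}. Because
$\Sq^ix=0$ for $i>2$, property (B1) shows that $(1+t)^{-q}$ is a polynomial of degree at
most $2$ over $\mF_2$. So $-q\in\{0,1,2\}$, contrary to the hypothesis.
\end{proof}

\begin{prop}\label{prop:antipodal}
The degree $2\sigma-2$ is not a lifting degree.
\end{prop}
\begin{proof}
Consider the Atiyah--Hirzebruch spectral sequence of the free $C$-space $S(3\sigma)$ with
coefficients in $\Sigma^{2\sigma-2}KR$. Its $E_2$-term is the cohomology of $\mR P^2$
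with local coefficients in the underlying homotopy groups. The group $\pi_0=\mZ$ has
trivial $C$-action, and $\pi_1=0$. So the generator of $H^0(\mR P^2;\pi_0)$ survives, and
$KR^{2\sigma-2}(S(3\sigma))$ contains a class of underlying rank $1$.

Suppose that this class lifts. Composing with $\mC P^\infty_+\to S^0$ gives a map
$g\colon S(3\sigma)_+\to S^{2\sigma-2}$ of underlying degree $1$ on each point. So
$g^*u=1$ in $b^*(S(3\sigma)_+)=\mF_2[t]/(t^3)$. But then
$0=\Sq^2(1)=g^*(t^2u)=t^2$, a contradiction.
\end{proof}

\begin{prop}\label{prop:lagrangian}
The degree $1-\sigma$ is not a lifting degree.
\end{prop}
\begin{proof}
Let $X=Sp(3)/U(3)$ with trivial $C$-action, and let $W$ be the tautological complex
bundle of rank $3$. The integral cohomology of $X$ is torsion-free. Its mod $2$
cohomology is the exterior algebra on the Chern classes $c_1,c_2,c_3$ of $W$; see
\cite[Chapter III]{MT}. In Bott's exact sequence
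\[ KO^2(X)\ \longrightarrow\ K(X)\ \longrightarrow\ KO^4(X)\iso KSp(X) \]
the second map is quaternionification. It annihilates $W-3$, because the
quaternionification of $W$ is trivial. So $W-3$ underlies a class in
$KO^2(X)\iso KR^{1-\sigma}(X)$.

Suppose that $f\colon S^{\sigma-1}\sm X_+\to\mC P^N$ is a reduced lift. By
Proposition \ref{prop:ch} we have $f^*x^5=u\gamma$, where $\gamma\in H^*(X_+)[t]$ has
constant term $s_5(W)$. Applying $\phi$ gives
\[ t\gamma\ =\ (\Phi f)^*(y^{10}+ty^9+t^4y^6+t^5y^5)\ . \]
We compare the coefficients of $t$ and use $y^9=\Sq^2y^7$. This yields
\[ s_5(W)\ =\ \Sq^2\big((\Phi f)^*y^7\big)\ . \]
Newton's formulas give $s_2=s_4=0$, $s_3=c_1c_2+c_3$ and $s_5=c_2c_3\neq0$. On the other
hand, $H^8(X)$ is spanned by $c_1c_3$, and $\Sq^2(c_1c_3)=c_1^2c_3+c_1^2c_3=0$. This is a
contradiction.
\end{proof}

\section{A secondary obstruction}

In this section we exclude the degrees of dimension $-2$ in which $q$ is a nonzero
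multiple of $4$, and then complete the proof of Theorem A.

\begin{construction}[The test manifold]
Throughout this section $X=Gr_3(\mC^6)$. We write $W$ for the tautological bundle and
$c_i$ for its mod $2$ Chern classes. The involution $\tau$ sends a subspace to its
orthogonal complement for the {\em bilinear} form $\sum z_iw_i$. The fixed set is the
space $O(6)/U(3)$ of maximal isotropic subspaces. It has two components, both isomorphic
to $\mC P^3$.

The bundle $\overline{\tau^*W}$ is the hermitian complement of $W$. Hence the Real bundle
$W\oplus\overline{\tau^*W}$, which is the transfer of $W$, is the trivial Real bundle
$\mC^6$. The exact sequence $KR^{\sigma-1}(X)\to K(X)\to KR^0(X)$ shows that $W-3$
underlies a class in $KR^{\sigma-1}(X)$. By periodicity, $W-3$ underlies a class
\begin{equation}\label{eq:zk}
 z_k\in KR^{V_k}(X)\ ,\qquad V_k=-2+4k(\sigma-1)\ ,
\end{equation}
for every $k\in\mZ$.

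The mod $2$ cohomology of $X$ has a basis of $20$ Schubert classes $[\lambda]$, indexed by
the partitions that fit into a $3\times3$ square. They multiply like Schur functions,
with all other partitions set to zero, and $c_1=[1]$, $c_2=[11]$. Because
$\tau^*c(W)=c(W)^{-1}$ modulo $2$, the involution $\tau^*$ transposes partitions. We
shall use the relations
\begin{equation}\label{eq:schubert}
 s_2(W)=(1+\tau^*)c_2\ ,\qquad s_6(W)=0\ ,\qquad \langle c_1c_2^4,[X]\rangle=1\ .
\end{equation}
The first two hold because $s_j$ is, modulo $2$, the sum of the hooks of size $j$, and no
hook of size $6$ fits into the square. For the third, Pieri's rule gives
$c_1c_2=[21]+[111]$ and $c_2^3=[33]+2\cdot[321]+[222]$. The classes $[21]$ and $[111]$ are
Poincar\'e dual to $[321]$ and $[222]$, so the number in question is $2+1$.
\end{construction}

\begin{prop}\label{prop:torsion}
Every $t$-power torsion element of $b^*(X_+)$ is annihilated by $t$, and $\res$ is
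injective on these elements.
\end{prop}
\begin{proof}
The finitely generated graded $\mF_2[t]$-module $M=b^*(X_+)$ has rank $8$ by (B3). So
$\dim M/tM=8+\dim\ker(t)$. The Gysin sequence gives $\dim M/tM+\dim\ker(t)=20$. Hence
$\ker(t)$, which is the image of $\tr$, has dimension $6$. Exactly $8$ of the $20$
partitions are self-conjugate, so $\res\circ\tr=1+\tau^*$ has rank $6$. Therefore $\res$
is injective on $\ker(t)$. This says that $\ker(t)\cap tM=0$, which implies the first
claim.
\end{proof}

For a closed $C$-manifold we write $\int$ for integration in Borel cohomology, with values
in $\mF_2[t]$.

\begin{prop}\label{prop:integral}
There are a component $F$ of $X^C$ and a class $\kappa\in b^2(X_+)$ with
$\res(\kappa)=c_1$ such that
\[ \int_F\gamma|_F\ =\ t^{10}\int_X\kappa\gamma\qquad\text{for all $\gamma\in b^*(X_+)$.} \]
\end{prop}
\begin{proof}
Along $X^C$ the tangent bundle of $X$ is $W^*\otimes W^*$. The summand $\Lambda^2W^*$ is
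tangent to $X^C$, and $\Sym^2W^*$ is the normal bundle. By the splitting principle these
two bundles have the same mod $2$ Chern classes. The total Chern class of $\mC P^3$ is
$1$ modulo $2$. So on both components the normal bundle has equivariant mod $2$ Euler
class $t^{12}$. Moreover, the integral class $2c_1(W^*)=c_1(\Lambda^2W^*)$ is four times a
generator, so $c_1$ vanishes modulo $2$ on $X^C$.

The Hodge operator $\ast$ on $\Lambda^3\mC^6$ has square $-1$ and maps $\Lambda^3W$ to
$\Lambda^3(\tau W)$. So $i\ast$ makes $\Lambda^3W$ a $C$-equivariant complex line bundle.
We let $\kappa$ be its equivariant mod $2$ Chern class. A reflection in $O(6)$ interchanges
the components of $X^C$ and anticommutes with $\ast$. Hence $i\ast$ acts by $-1$ over one
component, which we call $F$, and by $+1$ over the other. So $\kappa$ restricts to $t^2$ on
$F$ and to $0$ on the other component. The localization formula expresses $\int_X$ as the
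sum of the integrals over the fixed components, after division by the normal Euler
classes \cite[Chapter 5]{AP}. It gives
$\int_X\kappa\gamma=t^{-12}\int_Ft^2\gamma|_F$.
\end{proof}

\begin{construction}[Relations between $x^3$ and $x^7$]
Formula \eqref{eq:x} gives
\begin{equation}\label{eq:rel1}
 \Sq^3x^j\ =\ t^3x^j\qquad\text{for $j=3,7$.}
\end{equation}
Let $I\subset b^*(\mC P^N)$ be the $\At$-submodule of multiples of $x^3$. Modulo $tI$ we
have
\[ x^4\equiv\Sq^2x^3,\quad x^5\equiv\Sq^4x^3,\quad x^6\equiv\Sq^6x^3,\quad
   x^8\equiv\Sq^2x^7,\quad x^9\equiv\Sq^4x^7\equiv\Sq^8\Sq^4x^3 . \]
By induction on the degree, $x^3$ and $x^7$ generate $I$ over $\At$ in degrees at most
$17$. So we can fix homogeneous operators $\theta,\theta'\in\At$ such that the expression
\[ r(v,w)\ =\ \Sq^8\Sq^4v+\Sq^4w+t\cdot(\theta v+\theta'w) \]
satisfies
\begin{equation}\label{eq:rel2}
 r(x^3,x^7)\ =\ 0\qquad\text{in $b^{18}(\mC P^N)$.}
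\end{equation}
\end{construction}

The next proposition is the only place where $k\neq0$ is used. For positive $k$ it relies
on Steenrod's total square, which is the basis of the Singer construction \cite{singer}.
The way we exploit the doubling of degrees is modeled on Jones' bound for root invariants
\cite{jones}.

\begin{prop}\label{prop:algebra}
Let $k\neq0$, and let
\[ 0\longrightarrow\mF_2\{\omega\}\longrightarrow J\longrightarrow
   \tilde H^*(\mR P^N)\longrightarrow0 \]
be an extension of modules over the Steenrod algebra, with $\omega$ of degree $9+4k$.
Suppose that $J$ is a quotient of the cohomology of a finite spectrum. Let
$v_3,v_7\in J[t^{\pm1}]$ be homogeneous lifts of $\phi(x^3)$ and $\phi(x^7)$ that satisfy
$\Sq^3v_j=t^3v_j$. Then $r(v_3,v_7)=0$.
\end{prop}
\begin{proof}
We first note that such lifts are unique. Two lifts of $\phi(x^j)$ differ by a multiple of
$\omega t^m$ with $m=2j-9-4k$. For $j=3,7$ we have $m\equiv1$ modulo $4$. So
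$\Sq^3(\omega t^m)=0$, whereas $t^3\cdot\omega t^m\neq0$.

It therefore suffices to find an $\At$-submodule $R\subset J[t^{\pm1}]$ that contains
lifts of $\phi(x^3)$ and $\phi(x^7)$, and that maps injectively to
$\tilde H^*(\mR P^N)[t^{\pm1}]$ in degrees at most $18$. Indeed, the lifts in $R$ then
inherit the relations \eqref{eq:rel1} and \eqref{eq:rel2}, and by uniqueness they are
$v_3$ and $v_7$.

Suppose that $k<0$, so that $\omega$ has degree at most $5$. Choose a lift $v\in J$ of
$y^3$. Let $J'$ be spanned by $v$, $\Sq^1v$, $\Sq^2v$ and all elements of degree at least
$6$. This is a submodule of $J$, and it maps isomorphically onto the ideal generated by
$y^3$. We take $R=J'[t^{\pm1}]$.

Suppose that $k>0$. For homogeneous $v$ we set
\[ \St(v)\ =\ \sum_{i\geq0}t^{|v|-i}\Sq^iv\ , \]
and we let $R$ be the $\mF_2[t]$-span of the classes $\St(v)$ for $v\in J$. This span is
closed under Steenrod operations, for the following reason. For the cohomology of a finite
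based complex $B$, the corresponding span is the image of the restriction of $b^*(B\sm B)$
to the diagonal, by the construction of the squares \cite[Chapter VII]{SE}. Desuspension
multiplies the span by $t^{-1}$, which preserves closure by the Cartan formula. Closure
also passes to quotient modules, and hence holds for $J$.

The module $R$ is generated over $\mF_2[t]$ by $\St(\omega)$ and by the classes
$\St(\tilde y_j)$, where $\tilde y_j$ lifts $y^j$ for $1\leq j\leq N$. The latter classes
map to $(y^2+ty)^j=\phi(x^j)$, and these are linearly independent over $\mF_2[t]$. The
class $\St(\omega)$ has degree $18+8k>18$. So $R$ has the required properties.
\end{proof}

\begin{theorem}\label{thm:grassmann}
For $k\neq0$ the class $z_k$ of \eqref{eq:zk} is not in the image of $\eta_*$. So
$-2+4k(\sigma-1)$ is not a lifting degree.
\end{theorem}
\begin{proof}
Let $Y=S^{2+4k-4k\sigma}\sm X_+$, and suppose that $f\colon Y\to\mC P^N$ is a reduced lift.

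We first determine the effect of $f$ on cohomology. The cohomology of
$\Phi Y=\Sigma^{2+4k}X^C_+$ is concentrated in even degrees. So $(\Phi f)^*$ annihilates the
odd powers of $y$, and also the even powers $y^{2i}=\Sq^1y^{2i-1}$. By (B3) the image of
$f^*$ consists of $t$-power torsion, and so $t\cdot f^*=0$ by
Proposition \ref{prop:torsion}. Proposition \ref{prop:ch} and \eqref{eq:schubert} give
$\res(f^*x^3)=(1+\tau^*)c_2$ and $\res(f^*x^7)=0$. Since $\res$ is injective on torsion,
\begin{equation}\label{eq:fx}
 f^*x^3=\tr(c_2)\qquad\text{and}\qquad f^*x^7=0\ .
\end{equation}

Now let $D$ be the cofiber of $f\circ a\colon S^{-\sigma}\sm Y\to\mC P^N$. Because
$t\cdot f^*=0$, there is a short exact sequence
\[ 0\longrightarrow b^*(S^{1-\sigma}\sm Y)\xra{\ \delta\ }b^*(D)\xra{\ \pi\ }b^*(\mC P^N)
   \longrightarrow0\ . \]
The map $f$ extends to a morphism from the triangle in (B2) to the triangle defining $D$.
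Its third component $C_+\sm Y\to D$ induces a map $\rho\colon b^*(D)\to H^*(Y)$. This map
commutes with Steenrod operations, vanishes on multiples of $t$, and satisfies
\[ \rho\circ\delta=\res\qquad\text{and}\qquad\tr\circ\rho=f^*\circ\pi\ . \]
The kernel of $\tr$ is the image of $\res$. So by \eqref{eq:fx} we can choose lifts
$w_3,w_7\in b^*(D)$ of $x^3,x^7$ with $\rho(w_3)=c_2$ and $\rho(w_7)=0$. Then
\begin{equation}\label{eq:rho}
 \rho(r(w_3,w_7))\ =\ \Sq^8\Sq^4c_2\ =\ c_2^4\ .
\end{equation}

Next we pass to geometric fixed points. Since $(\Phi f)^*=0$, the module $H^*(\Phi D)$ is
an extension of $\tilde H^*(\mR P^N)$ by $H^*(\Sigma^{3+4k}X^C_+)$. Evaluation on the
fundamental class of $F\iso\mC P^3$ is a homomorphism of modules over the Steenrod algebra,
because no operation of positive degree hits the top class of $\mC P^3$. Let $J$ be the
quotient of $H^*(\Phi D)$ by the kernel of this evaluation map on
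$H^*(\Sigma^{3+4k}X^C_+)$. Then $J$ is an extension as in
Proposition \ref{prop:algebra}, where $\omega$ is the top class of $F$. We write
$\psi\colon b^*(D)\to J[t^{\pm1}]$ for the $\At$-linear map induced by $\phi$.

Let $u$ be the Thom class of $S^{3+4k-(4k+1)\sigma}$, which has degree $2$. For
$\gamma\in b^*(X_+)$, property (B3) and Proposition \ref{prop:integral} give
\begin{equation}\label{eq:psi}
 \psi(\delta(u\gamma))\ =\ \omega\,t^{-4k-1}\int_F\gamma|_F\ =\
 \omega\,t^{9-4k}\int_X\kappa\gamma\ .
\end{equation}
Since $X$ has dimension $18$, the map $\psi$ vanishes on $\ker(\pi)$ in degrees less than
$18$. By \eqref{eq:rel1}, the classes $\Sq^3w_j+t^3w_j$ lie in $\ker(\pi)$, and their
degrees are $9$ and $17$. So the classes $v_j=\psi(w_j)$ satisfy the hypotheses of
Proposition \ref{prop:algebra}, and we conclude that $\psi(r(w_3,w_7))=0$.

On the other hand, \eqref{eq:rel2} shows that $r(w_3,w_7)=\delta(u\gamma)$ for a class
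$\gamma$ of degree $16$, and $\res(\gamma)=c_2^4$ by \eqref{eq:rho}. So \eqref{eq:psi} and
\eqref{eq:schubert} yield
\[ \psi(r(w_3,w_7))\ =\ \omega\,t^{9-4k}\cdot\langle c_1c_2^4,[X]\rangle\ \neq\ 0\ . \]
This contradiction proves the theorem.
\end{proof}

The four obstructions now combine to show that (c) implies (d) in Theorem A.

\begin{theorem}\label{thm:sharp}
Every lifting degree occurs in the table of Theorem A.
\end{theorem}
\begin{proof}
Reduced cohomology is a natural retract of unreduced cohomology. So in a lifting degree
$V$, the map $\eta_*$ is also surjective on the reduced cohomology of $S^1\sm A_+$ and
$S^\sigma\sm A_+$ for every finite $C$-CW-complex $A$. Hence $V-1$ and $V-\sigma$ are
lifting degrees. Let $Q_n$ be the set of $q$ such that $(n-q)+q\sigma$ is a lifting degree.
We have shown that $q\in Q_n$ implies $q,q-1\in Q_{n-1}$.

Proposition \ref{prop:point} and Theorem \ref{thm:grassmann} give
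\[ Q_{-2}\ \subset\ \{-1,0\}\cup(1+4\mZ)\cup(2+4\mZ)\ . \]
Therefore $Q_{-1}\subset\{-1,0,1\}\cup(2+4\mZ)$, and then $Q_0\subset\{-1,0,1,2\}$.
Propositions \ref{prop:lagrangian} and \ref{prop:antipodal} remove $-1$ and $2$ from $Q_0$.
So $Q_0\subset\{0,1\}$ and $Q_1\subset\{1\}$, and $Q_n$ is empty for $n\geq2$.
\end{proof}

\section{Additive sections}

In this section we prove Theorem B. From a natural additive section we construct an
additive operation on $KO$-theory, and we then show that this operation cannot be
compatible with the inclusion $\mR P^2\subset\mC P^2$.

\begin{theorem}\label{thm:additive}
For an augmented Lie group $\alpha\colon G\to C$, the transformation
$\eta_*\colon\bE^0_\alpha\to KR^0_\alpha$ on finite $G$-CW-complexes has a natural additive
section if and only if $\alpha$ is trivial.
\end{theorem}
\begin{proof}
For trivial $\alpha$ the result is known \cite[Sections 4 and 5]{schwede:SB}: the
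representation $\alpha^*\sigma$ is trivial, so (S1) provides a section that is a loop map.
We now assume that $\alpha$ is surjective and that $s$ is a natural additive section.

{\em Step 1: reduction to cyclic groups.} Every component of $G$ contains an element of
finite order. By passing to an odd power we find $g\in G$ of $2$-power order with
$\alpha(g)\neq1$. Evaluating $s$ on the induced spaces $G\times_{\langle g\rangle}A$ gives a
natural additive section for $\langle g\rangle$. So we may assume that $G=\langle g\rangle$.
The kernel of $\alpha$ is then $G_0=\langle g^2\rangle$.

Let $P$ be the projective space in (S3). Its $G_0$-fixed space is the disjoint union of the
projective spaces $P_\chi$ of the isotypical summands, indexed by the characters $\chi$ of
$G_0$. The element $g$ acts antilinearly, and so it maps $P_\chi$ to $P_{\bar\chi}$. The
$C$-space $P_1$ is $\mC P^\infty$ with complex conjugation. If $G_0$ is nontrivial, there is
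exactly one other self-conjugate character $\epsilon$. It satisfies $\epsilon(g^2)=-1$, so
$P_\epsilon$ is the complex projective space of $\mH^\infty$, with the free involution given
by the quaternionic structure.

Let $A$ be a finite based $C$-CW-complex and $\xi\in\widetilde{KR}{}^0(A)$. We inflate $\xi$
to $G$ and apply $s$, which preserves reduced classes. Taking geometric $G_0$-fixed points
gives a $C$-equivariant stable map $A\to\bigvee_\chi(P_\chi)_+$. We write
$\vartheta(\xi)\colon A\to\mC P^\infty$ for its component at $\chi=1$, followed by the
projection $\mC P^\infty_+\to\mC P^\infty$. The map $\vartheta$ is natural and additive.

{\em Step 2: for $A=\mC P^1=S^{1+\sigma}$, the map $\vartheta(L-1)$ has odd degree on $H_2$.}
Let $d_\chi$ be the degree of the component $S^2\to(P_\chi)_+$. We represent the restriction
of $s(L-1)$ to $G_0$ by a $G_0$-map $S^T\sm S^2\to S^T\sm P_+$, for a complex
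representation $T$ with Thom class $\beta_T$ in equivariant K-theory. Since $s$ is a
section, this map pulls $\beta_T\cdot[L]$ back to $\beta_T\cdot(L-1)$. We restrict to
$G_0$-fixed points and evaluate characters at the generator $g^2$. The K-theory Euler class
of $T/T^{G_0}$ has nonzero value at $g^2$, so we can cancel it. We obtain
\[ \sum\nolimits_\chi\chi(g^2)\cdot d_\chi\ =\ 1 \]
in $\mZ[\zeta]$, where $\zeta$ is a root of unity of $2$-power order. The ring homomorphism
$\mZ[\zeta]\to\mF_2$ shows that $\sum d_\chi$ is odd. By $C$-equivariance we have
$d_{\bar\chi}=\pm d_\chi$. So it remains to show that $d_\epsilon$ is even when $G_0$ is
nontrivial.

The projective space of $\mH$ is $S(3\sigma)$, and $(P_\epsilon,S(3\sigma))$ is a
$3$-connected pair of free $C$-spaces. Hence the $\epsilon$-component factors through a
stable $C$-map $h\colon S^{1+\sigma}\to S(3\sigma)_+$. Proposition \ref{prop:sphere} provides
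a class $\lambda\in KR^{3\sigma-1}(S(3\sigma))$ with $e_0^*\lambda=1$. Non-equivariantly, $h$
differs from $\pm d_\epsilon\cdot e_0$ by a torsion element. So the class $h^*\lambda$ in
$KR^{2\sigma-2}(\ast)\iso KO^{-4}(\ast)$ has underlying class $\pm d_\epsilon$. The image of
$KO^{-4}(\ast)$ in $K^{-4}(\ast)\iso\mZ$ is $2\mZ$. So $d_\epsilon$ is even, and $d_1$ is odd.

{\em Step 3: the contradiction.} For a finite based complex $A$ with trivial $C$-action we
have $\widetilde{KR}{}^0(A)=\widetilde{KO}(A)$, and $\Phi\vartheta(\xi)$ is a stable map
$A\to\mR P^\infty$. Let $\ell$ be the tautological real line bundle. We define a natural
additive operation
\[ \Psi\ :\ \widetilde{KO}(A)\longrightarrow\widetilde{KO}(A)\ ,\qquad
   \Psi(\xi)=(\Phi\vartheta(\xi))^*(\ell-1)\ . \]
By Step 2, the map $\vartheta(L-1)\colon S^{1+\sigma}\to\mC P^\infty$ pulls $x$ back to the
Thom class $u$. By (B3) and \eqref{eq:x}, its geometric fixed point map is nonzero on $H^1$.
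So that map is the generator of the stable homotopy group $\pi_1^s(\mR P^\infty)=\mZ/2$. By
naturality for $\mR P^1\subset\mC P^1$, it equals $\Phi\vartheta(\ell-1)$ for $A=\mR P^1$.
Hence $\Psi(\ell-1)\neq0$ in $\widetilde{KO}(\mR P^1)$.

We have $\widetilde{KO}(\mR P^2)\iso\mZ/4$ and $\widetilde{KO}(\mC P^2)\iso\mZ$, see
\cite{fujii}. On $\mR P^2$ the class $\Psi(\ell-1)$ restricts nontrivially to $\mR P^1$, so it
is a generator. By additivity, $\Psi(2\ell-2)\neq0$. Now we give $\mC P^2$ the {\em trivial}
$C$-action. The group of stable maps from $\mC P^2$ to $\mR P^\infty$ is finite, so $\Psi$
vanishes on $\widetilde{KO}(\mC P^2)$. But $2\ell-2$ is the restriction to $\mR P^2$ of the
realification of $L-1$. So naturality gives $\Psi(2\ell-2)=0$, a contradiction.
\end{proof}

\end{document}
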